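# Kato's theorem for the inhomogeneous Navier–Stokes equations with large density jumps, in the half-space and the whole space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness for the inhomogeneous Navier–Stokes equations in $\mathbb R^d_+$ and $\mathbb R^d$, $d\ge2$, when the initial momentum is small in $L^{d,\infty}$ or in a critical Besov space of negative order. The density may be discontinuous and need not be close to a constant. In dimension three we allow every measurable density with $\sup\rho_0/\inf\rho_0<5+2\sqrt6$. In all dimensions we allow jumps of any size across Lipschitz interfaces.

## 1. Introduction

Let $\Omega=\mathbb R^d_+$ or $\mathbb R^d$, $d\ge 2$. We consider

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\quad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\Delta u+\nabla P=0,\quad \operatorname{div}u=0,\quad u|_{\partial\Omega}=0. \tag{1}$$

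### 1.1 Previous results

Danchin and Zhang [5], following the whole-space work [14], constructed global solutions in $\mathbb R^d_+$ for $u_0=(u_0^h,u_0^d)\in\dot B^{-1+d/\nu}_{\nu,r}$, where $\nu=dr/(3r-2)\in(1,d)$. They assume

$$\big(\|\rho_0^{-1}-1\|_\infty+\|u_0^h\|\big)\exp\big(c_1\|u_0^d\|^{2r}\big)\le c_0, \tag{2}$$

with velocity norms taken in that Besov space. Their uniqueness statement requires additional, subcritical regularity.

The best later results that I know at critical regularity are the following.

* **Large density variations.** In $\mathbb R^3$, bounded densities are allowed if $u_0$ is small in $\dot B^{1/2}_{2,1}$ (Zhang [22], with uniqueness by Danchin and Wang [4]), in $\dot H^{1/2}$ (Hao, Shao, Wei and Zhang [11]), or in $\dot B^{1/2}_{2,\infty}$ ([12]; see also [1]). These results require half a derivative in $L^2$.
* **Rougher velocities.** Hao, Shao, Wei, Zhang and Zhang [12] treat momenta that are small in $\dot B^{-1+3/p}_{p,\infty}(\mathbb R^3)$, $3<p<\infty$. They need $\|\rho_0-1\|_\infty$ to be small. They prove uniqueness for $p<6$, and weak–strong uniqueness for all $p$ when the energy is finite. Danchin and Vasilyev [3] prove existence in tent spaces for nearly constant density. The $BMO^{-1}$ existence results of [13] require finite energy and a $C^1$ or $C^2$ density.
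* **Dimension two.** Finite-energy solutions without vacuum are unique in $\mathbb R^2$ [11] and in bounded domains [21].

In particular, none of these gives the analogue of Kato's $L^3$ theorem [15] for a density with a large jump, even in $\mathbb R^3$.

### 1.2 Setting

Assume $0<\rho_*\le\rho_0\le\rho^*<\infty$. By a choice of units, the viscosity is $1$ and $\rho_*+\rho^*=2$. Thus

$$|\rho_0-1|\le k:=\frac{\rho^*-\rho_*}{\rho^*+\rho_*}<1.$$

To *reflect* from $\mathbb R^d_+$ to $\mathbb R^d$ means to extend scalars and horizontal components evenly, and vertical components oddly. We write $\operatorname{av}_B$ for the mean over $B$.

**The density.** For the reflected density and $0<\delta<1$, define the scale-invariant quantity

$$\omega_\delta(\rho_0)=\sup_{x\in\mathbb R^d,\,R>0}\ \sup_{|h|\le\delta R}\ \operatorname{av}_{B(x,R)}|\rho_0(\cdot+h)-\rho_0|.$$

If $|\nabla\rho_0|(B(x,R))\le CR^{d-1}$ for all balls, then $\omega_\delta(\rho_0)\le C\delta$. This holds for finitely many fluids of arbitrary constant densities, separated by Lipschitz graphs or by boundaries of bounded Lipschitz domains. A perturbation $b\in L^\infty$ changes $\omega_\delta$ by at most $2\|b\|_\infty$.

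Fix $\sigma\in(0,1)$, and put

$$\beta=d-2+\sigma,\qquad \gamma=d-2+2\sigma,\qquad k_d(\sigma)=\frac{d-1-\sigma\beta}{\sqrt{(d-1+\sigma^2)(d-1+\beta^2)}}.$$

Let $\alpha=\alpha(d,k)\in(0,1)$ be a De Giorgi–Nash Hölder exponent for $\operatorname{div}(a\nabla\cdot)$ with $(1+k)^{-1}\le a\le(1-k)^{-1}$ [10, Ch. 8]. We assume one of the following conditions.

* **(A)** $k<k_d(\sigma)$.
* **(B)** $\sigma<\alpha$, and $\omega_\delta(\rho_0)\le\eta$ for some $\delta\in(0,1)$. Here $\eta=\eta(d,k,\sigma)>0$ is fixed in Section 3.

Condition (A) requires no regularity of $\rho_0$. It holds for small $\sigma$ whenever

$$\frac{\rho^*}{\rho_*}<\Theta_d:=\frac{1+k_d(0)}{1-k_d(0)},\qquad \Theta_2=\infty,\quad \Theta_3=5+2\sqrt6 .$$

Condition (B) places no restriction on $\rho^*/\rho_*$.

**The momentum.** Let $\mathbb P$ be the Helmholtz projection, $A$ the Stokes operator, and $S(t)=e^{-tA}\mathbb P$. Let $\mathcal D$ be the space of divergence-free fields in $H^2\cap H^1_0(\Omega)$ with bounded support.

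For $d<p<\infty$, a datum $m_0\in\mathcal B_p$ is a free Stokes flow $u_L$, that is, $u_L(t+s)=S(t)u_L(s)$ for $s,t>0$, such that

$$\|m_0\|_{\mathcal B_p}:=\sup_{t>0}t^{\frac12-\frac d{2p}}\|u_L(t)\|_p<\infty .$$

For $\varphi\in\mathcal D$ we set $\langle m_0,\varphi\rangle=\lim_{t\to0}\langle u_L(t),\varphi\rangle$. The limit exists because the derivative $\langle u_L,\Delta\varphi\rangle$ is integrable near $0$.

In $\mathbb R^d$, $\mathcal B_p$ is the solenoidal part of $\dot B^{-1+d/p}_{p,\infty}$. In either domain, a velocity $u_0\in L^{d,\infty}$ gives the datum $u_L=S(t)(\rho_0u_0)$. The $L^q$–$L^p$ estimates [20] and real interpolation give

$$\|m_0\|_{\mathcal B_p}\le C\|u_0\|_{L^{d,\infty}}. \tag{3}$$

**Solutions.** We use the Koch–Tataru norm [16] with a polynomial tail:

$$\|u\|_{Y_T}^2=\sup_{0<\theta<T,\ x_0\in\Omega}\theta^{\sigma-1}\int_0^\theta\!\!\int_\Omega\frac{|u(t,x)|^2}{(\theta+|x-x_0|^2)^{\gamma/2}}\,dx\,dt .$$

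For $d<p<d/(1-\sigma)$, Hölder's inequality gives

$$\|u\|_{Y_T}\le C\sup_{t<T}t^{\frac12-\frac d{2p}}\|u(t)\|_p. \tag{4}$$

A *weak solution* on $(0,T)$ is a pair $(\rho,u)$ with $\|u\|_{Y_{T'}}<\infty$ for all $T'<T$, satisfying the following.

* **(W1)** $\nabla u\in L^1_{loc}((0,T)\times\overline\Omega)$, $\operatorname{div}u=0$, $u|_{\partial\Omega}=0$ and $|\rho-1|\le k$. The continuity equation holds against $C_c^\infty((0,T)\times\overline\Omega)$, and $\rho(t)\to\rho_0$ in $L^1_{loc}$ as $t\to0$.
* **(W2)** For $\varphi\in\mathcal D$ and a.e. $t$,
$$\langle\rho u(t),\varphi\rangle=\langle m_0,\varphi\rangle+\int_0^t\big(\langle u,\Delta\varphi\rangle+\langle\rho u\otimes u,\nabla\varphi\rangle\big)\,ds .$$

Our convention is $(\operatorname{div}(a\otimes b))_i=\partial_j(a_jb_i)$.

### 1.3 New results

**Theorem 1.** Assume (A) or (B), and let $d<p<d/(1-\sigma)$. There are $\varepsilon_0,\varepsilon_1,C_0>0$ with $C_0\varepsilon_0\le\varepsilon_1$, depending only on $d,k,\sigma$ and, in case (B), on $\delta$, with the following property. Let $0<T_0\le\infty$ and $m_0\in\mathcal B_p$, and suppose $\varepsilon:=\|u_L\|_{Y_{T_0}}\le\varepsilon_0$.

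**(i) Existence.** There is a weak solution on $(0,T_0)$ such that

$$\|u\|_{Y_{T_0}}+\operatorname*{ess\,sup}_{t<T_0}\big(t^{1/2}\|u\|_\infty+t\|\nabla u\|_\infty+t^{3/2}\|\partial_tu\|_\infty\big)\le C_0\varepsilon. \tag{5}$$

It solves (1) with $\nabla^2u,\nabla P\in L^{2d+4}_{loc}((0,T_0)\times\overline\Omega)$.

**(ii) Uniqueness.** Let $(\tilde\rho,\tilde u)$ be a weak solution on $(0,T)$, $T\le T_0$, with the same data. Suppose $\tilde u=v_1+v_2$, where

$$t^{1/2}\|v_1(t)\|_\infty\le\varepsilon_1,\qquad v_2\in L^q(0,T;L^m),\quad \tfrac2q+\tfrac dm=1,\quad d<m<\infty .$$

Then $(\tilde\rho,\tilde u)=(\rho,u)$ on $(0,T)$. No smallness of $v_2$ is required.

By (4), the solution is global if $\|m_0\|_{\mathcal B_p}$ is small. Every $p\in(d,\infty)$ is covered under the explicit condition $k<k_d(1-d/p)$. Thus, already in $\mathbb R^3$, Theorem 1 improves the negative-regularity theorem of [12] in two ways: the density need not be nearly constant, and uniqueness holds for all $p<\infty$.

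**Corollary 2.** Suppose that $\rho^*/\rho_*<\Theta_d$, or that $\omega_\delta(\rho_0)\to0$ as $\delta\to0$. Let $u_0$ be solenoidal.

(a) Theorem 1 applies with $T_0=\infty$ if $\|u_0\|_{L^{d,\infty}}$ is small. It applies with some $T_0>0$ for every $u_0\in L^d$.

(b) Let $1<\nu<d$ and $B=\dot B^{-1+d/\nu}_{\nu,\infty}(\Omega)$. There is $\vartheta=\vartheta(d,\nu)\in(0,1)$ such that Theorem 1 applies with $T_0=\infty$ if $\|u_0^h\|_B^{\vartheta}\|u_0\|_B^{1-\vartheta}$ is small.

Part (b) replaces the exponential condition (2) by a polynomial one, in which the density fluctuation no longer has to be small.

**Corollary 3.** (a) After decreasing $c_0$ if necessary, the solutions constructed in [5] under (2) are unique in their critical class, with no additional regularity of $u_0$.

(b) In the half-plane, for any density bounded above and away from zero and any solenoidal $u_0\in L^2$, weak solutions with $u\in L^\infty_{loc}([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1_0)$ are unique.

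We do not treat vacuum or the endpoint $BMO^{-1}$. For $d\ge3$ we also do not treat completely arbitrary densities with ratio at least $\Theta_d$. In this respect the $L^2$-based theorems quoted above are complementary to ours.

**Method.** The main step is maximal regularity for $\rho\partial_t-\Delta+\nabla P$ with a weight decaying faster than $|x|^{2-d}$. At scales much larger than $\sqrt t$, we compare the pressure with a solution of a scalar elliptic equation, in the spirit of large-scale regularity theory [2].

Several ideas are borrowed. Taking the projected momentum as the datum comes from [12]. Estimating the difference of two densities in a negative norm, without $\nabla u\in L^1_tL^\infty$, comes from [11]. Time-weighted estimates for rough densities go back to [19]. The constant $k_d(0)$ is Koshelev's constant from the theory of elliptic systems [17].

## 2. The Stokes system in weighted spaces

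Put $w=w_{x_0}=(1+|x-x_0|^2)^{-\gamma/2}$ for $x_0\in\Omega$. For any weight, write

$$\|h\|_w=\|w^{1/2}h\|_{L^2},\qquad [h]_w=\|h\|_{L^2(0,1;L^2(w))}.$$

Constants never depend on $x_0$. With $h^\theta(t,x)=\sqrt\theta\,h(\theta t,\sqrt\theta x)$, we have $\|h\|_{Y_T}=\sup_{\theta<T,\,x_0}[h^\theta]_{w_{x_0}}$. It therefore suffices to prove scale-invariant estimates on the time interval $(0,1)$. The definition of $Y_1$ also gives

$$\int_0^\theta\|h\|_w^2\,dt\le\theta^{1-\sigma}\|h\|_{Y_1}^2\qquad(\theta\le1). \tag{6}$$

Since $0<\gamma<d$, $w$ belongs to every Muckenhoupt class $A_q$, $q>1$. It is comparable to a constant on each unit cube, so Sobolev and interpolation inequalities can be applied cube by cube.

We fix a nonnegative radial mollifier $\phi$ supported in the unit ball, and write $\phi_s=s^{-d}\phi(\cdot/s)$. We also fix a radial cutoff $0\le\zeta\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$.

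We use the following theorem of Fröhlich [8]; for $\mathbb R^d$ see also [7]. Let $1<q<\infty$, $w\in A_q$ and $|\arg\lambda|<3\pi/4$. Let $F,Q\in L^q(w)$, with $\operatorname{div}Q\in W^{1,q}(w)$ and $Q\cdot n=0$ on $\partial\Omega$. Then

$$\lambda v-\Delta v+\nabla\pi=F,\qquad \operatorname{div}v=\operatorname{div}Q,\qquad v|_{\partial\Omega}=0$$

has a unique solution with $v\in W^{2,q}(w)$ and $\nabla\pi\in L^q(w)$. It satisfies

$$\|(\lambda v,\nabla^2v,\nabla\pi)\|_{L^q(w)}\le C\|(F,\nabla\operatorname{div}Q,\lambda Q)\|_{L^q(w)}. \tag{7}$$

The constant is uniform over weights with bounded $A_q$ constant.

Consequently $S(t)$ is a bounded analytic semigroup on the solenoidal fields of $L^2(w)$ and of its dual $L^2(1/w)$. Replace $\lambda$ by $\partial_t$, with $v(0)=Q(0)=0$. The Laplace transform and Plancherel's theorem give a unique solution, with

$$[(\partial_tv,\nabla^2v,\nabla\pi)]_w\le C[(F,\nabla\operatorname{div}Q,\partial_tQ)]_w. \tag{8}$$

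Here one extends $F$ by zero, and $Q$ evenly about $t=1$ and then by zero. Define

$$\mathcal RF(t)=\int_0^tS(t-s)F(s)\,ds,\qquad \mathcal TF=\partial_t\mathcal RF .$$

By (8), $\mathcal T$ is bounded for $[\cdot]_w$, and hence on $Y_T$. In unweighted $L^2_{t,x}$ its norm is at most $1$, by the energy identity. We define $S(t)\operatorname{div}$ by $\langle S(t)\operatorname{div}F,\varphi\rangle=-\langle F,\nabla S(t)\varphi\rangle$.

**Lemma 4.** We have $\|\mathcal R\operatorname{div}F\|_{Y_T}\le C\|\sqrt t\,F\|_{Y_T}$. If $|F|\le|v||z|$ and $q,m$ are as in Theorem 1(ii), then

$$\|\mathcal R\operatorname{div}F\|_{Y_T}\le C_m\|v\|_{L^q(0,T;L^m)}\|z\|_{Y_T}.$$

*Proof.* Let $t\le1$ and $d<m\le\infty$. Analyticity and the Gagliardo–Nirenberg inequality give

$$\|w^{-1/2}\nabla S(t)\varphi\|_{2m/(m-2)}\le Ct^{-\frac12-\frac d{2m}}\|\varphi\|_{1/w}.$$

By duality,

$$\|S(t)\operatorname{div}F\|_w\le Ct^{-\frac12-\frac d{2m}}\|w^{1/2}F\|_{2m/(m+2)}.$$

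For $m<\infty$ the kernel is $t^{-1+1/q}$ with $q>2$. The second claim follows from the Hölder and Hardy–Littlewood–Sobolev inequalities.

For the first claim take $m=\infty$ and $\|\sqrt tF\|_{Y_1}=1$. Let $h_j$ be the restriction of $\|F(t)\|_w$ to $(2^{-j-1},2^{-j})$. By (6), $\|h_j\|_2\le C2^{j\sigma/2}$. Treating $t<2^{1-j}$ and $t>2^{1-j}$ separately gives

$$\|t_+^{-1/2}*h_j\|_{L^2(0,1)}\le C\big(2^{-j/2}\|h_j\|_2+\sqrt j\,\|h_j\|_1\big)\le C\sqrt{1+j}\;2^{-j(1-\sigma)/2}.$$

This is summable in $j$. The same bounds show that $F\in L^1(0,1;L^2(w))$. ∎

**Lemma 5.** Let $[z]_w+[h]_w<\infty$, with $z$ divergence free and $z\cdot n=0$ on $\partial\Omega$. Let $F$ be a sum of tensors as in Lemma 4. Suppose that for all $\varphi\in\mathcal D$ and a.e. $t$,

$$\langle (z+h)(t),\varphi\rangle=\int_0^t\big(\langle z,\Delta\varphi\rangle+\langle F,\nabla\varphi\rangle\big)\,ds .$$

Then $z+\mathcal Th=-\mathcal R\operatorname{div}F$.

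*Proof.* After reflection, $z-\mathbb Pz$ is harmonic and belongs to $L^2(w)$. Since $\gamma<d$, it vanishes.

Next, $\mathcal D$ is dense in the domain of $A$ in $L^2(1/w)$. Indeed, given $\varphi$ in that domain, correct the divergence of $\zeta(\cdot/R)\varphi$ with Bogovskii's operator on $\Omega\cap\{R<|x|<2R\}$ [9, §III.3]. The correction lies in $H_0^2$ of this set, and its norm is at most $C$ times the $H^1$ norm of $\varphi$ there. The weight is comparable to a constant on this set, so the corrected fields converge to $\varphi$.

We may therefore test with $J\psi$, where $J=(1+A)^{-1}\mathbb P$ and $\psi\in L^2(1/w)$. This shows that $y=J\int_0^tz$ solves

$$y'+Ay=-Jh-\int_0^tJ\operatorname{div}F,\qquad y(0)=0 .$$

Apply Duhamel's formula and differentiate in time. The claim follows because $J$ is injective on solenoidal fields. ∎

## 3. The main linear estimate

**Proposition 6.** Assume (A), or (B) with $2\eta$ in place of $\eta$. Let $(\rho,u)$ satisfy (W1) on $(0,1)$. Suppose that, after reflection,

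$$\int_0^1\operatorname{av}_B|u|\,dt\le1\quad\text{for every ball $B$ of radius at least }1. \tag{9}$$

Then, whenever $[z]_w<\infty$,

$$[z]_w\le C\,[z+\mathcal T((\rho-1)z)]_w . \tag{10}$$

The constant depends only on $d,k,\sigma$ and, in case (B), on $\delta$.

For a large parameter $L\ge1$, put

$$W=\phi_L*|\cdot-x_0|^{-\gamma},\qquad r_L=L+|x-x_0|,\qquad R_j=2^jL\quad(j\ge0).$$

Let $K_j$ be the cube of side $R_j$ centred at $x_0$. Uniformly in $L$,

$$W\simeq r_L^{-\gamma}\simeq\sum_{j\ge0}R_j^{-\gamma}\mathbf 1_{K_j},\qquad |\nabla W|\le CW/r_L. \tag{11}$$

In this section, norms with weight $W$ are taken over $\mathbb R^d$ after reflection. In the half-space this amounts to using the weight $W(x_h,x_d)+W(x_h,-x_d)$, which is comparable to $W$ on $\Omega$. The $A_2$ constant of $W$ does not depend on $L$, so (8) holds for $W$ uniformly in $L$.

**Lemma 7.** $\|\mathbb PF\|_W\le k_d(\sigma)^{-1}\|F\|_W$.

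*Proof.* Reflection commutes with $\mathbb P$, and $W$ is an average of translates of $|x|^{-\gamma}$. So it suffices to treat $\mathbb R^d$, the weight $|x|^{-\gamma}$, and $F\in C_c^\infty$. Denote this weighted norm by $\|\cdot\|$.

Write $F=z+\nabla\pi$, with $z=\mathbb PF$ and $\pi(0)=0$. With $r=|x|$ and $z_r=z\cdot x/r$,

$$I:=\int z\cdot\nabla\pi\;r^{-\gamma}\,dx=\gamma\int z_r\,\pi\,r^{-\gamma-1}\,dx .$$

Let $z_n(r)$ and $\pi_n(r)$ be the coefficients of $z_r$ and $\pi$ in an orthonormal basis $Y_n$ of spherical harmonics, with eigenvalues $\lambda_n$. The constant mode of $z_r$ vanishes, so only modes with $\lambda_n\ge d-1$ contribute to $I$. All sums below run over these modes.

Put $|h|_*^2=\int_0^\infty h^2r^{1-2\sigma}dr$. Hardy's inequality gives

$$\|\nabla\pi\|^2\ge\sum(\sigma^2+\lambda_n)\,|\pi_n/r|_*^2 .$$

The equation $\operatorname{div}z=0$ reads $rz_n'+(d-1)z_n=\int_{S^{d-1}}z\cdot\nabla_SY_n$. An integration by parts shows that the $*$-inner product of the left side with $z_n$ equals $\beta|z_n|_*^2$. The Cauchy–Schwarz and Bessel inequalities then give

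$$\|z\|^2\ge\sum(1+\beta^2/\lambda_n)\,|z_n|_*^2 .$$

Since $\gamma=\sigma+\beta$, we get $|I|\le c\|z\|\|\nabla\pi\|$, where

$$c^2=\sup_{\lambda\ge d-1}\frac{(\sigma+\beta)^2\lambda}{(\lambda+\sigma^2)(\lambda+\beta^2)} .$$

This function decreases for $\lambda\ge\sigma\beta$, and $\sigma\beta<d-1$. Hence $1-c^2=k_d(\sigma)^2$. Finally,

$$\|F\|^2\ge\|z\|^2+\|\nabla\pi\|^2-2c\|z\|\|\nabla\pi\|\ge(1-c^2)\|z\|^2. \qquad∎$$

The next lemma says that the viscous term has little effect on the pressure at large scales.

**Lemma 8.** Let $(1+k)^{-1}\le a\le(1-k)^{-1}$ on $\mathbb R^d$, and assume that $a\equiv1$ or $\sigma<\alpha$. Let $U\in W^{2,2}(\Omega;W)$ be a vector field, and let $g$ and $G$ be the reflections of $\Delta U$ and $|\nabla U|+|\nabla^2U|$. Suppose $f,\nabla\Pi\in L^2(W)$ and

$$\operatorname{div}\big(a(\nabla\Pi-f-g)\big)=0\quad\text{in }\mathbb R^d .$$

For each $\kappa>0$ there are $\eta',L_0>0$, depending only on $d,k,\sigma,\kappa$, such that the following holds. If $L\ge L_0$ and

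$$\operatorname{av}_{K_j}|a(\cdot+h)-a|\le\eta'\qquad(j\ge0,\ |h|\le1), \tag{12}$$

then, with $C=C(d,k,\sigma)$,

$$\|(\Pi-\operatorname{av}_{K_0}\Pi)/r_L\|_W\le C\|f\|_W+\kappa\|G\|_W .$$

*Proof.* **Step 1: comparison on one cube.** Let $K=K_j$ and $R=R_j$, and write $|h|_q=(\operatorname{av}_K|h|^q)^{1/q}$. Regard $K$ as a torus. Let $e$ and $\chi$ be the periodic, mean-zero weak solutions of

$$\operatorname{div}(a\nabla e)=\operatorname{div}(a(f+g)),\qquad -\operatorname{div}(a\nabla\chi)=e .$$

Then $\operatorname{div}(a\nabla(\Pi-e))=0$ inside $K$. With $\psi=a\nabla\chi$,

$$|e|_2^2=\operatorname{av}_K\big((f+g)\cdot\psi\big). \tag{13}$$

Meyers' estimate [18] gives $|\nabla\chi|_q\le CR|e|_2$ for some $q=q(d,k)>2$.

Let $1\le\ell\le L$. Partition $K$ into equal cubes $K'$ with side in $[\ell,2\ell]$, and let $\mathbb E$ denote averaging over these cubes. Put $\varsigma=\min(1,\operatorname{dist}(\cdot,\partial K'\cup\partial\Omega))$. Write $g=g\varsigma+g(1-\varsigma)$, and integrate the first term by parts on each side of $\partial\Omega$. This gives

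$$\Big|\int_{K'}g\Big|\le C\int_{K'\cap\{\varsigma<1\}}G\le C\ell^{(d-1)/2}\|G\|_{L^2(K')}.$$

Therefore

$$|\mathbb Eg|_2\le C\ell^{-1/2}|G|_2. \tag{14}$$

Let a subscript $h$ denote translation on the torus, with $|h|\le2\sqrt d\,\ell$. By (12) and the triangle inequality, $|a_h-a|_1\le C\ell(\eta'+1/L)$. The energy estimate for $\chi_h-\chi$ gives

$$|\psi_h-\psi|_2\le C\big(|(a_h-a)\nabla\chi|_2+|h|\,|e|_2\big).$$

Using Hölder's inequality and Meyers' estimate, we deduce

$$|\psi-\mathbb E\psi|_2\le C\sup_h|\psi_h-\psi|_2\le CR|e|_2\Big(\big(\ell(\eta'+1/L)\big)^{\frac12-\frac1q}+\ell/L\Big). \tag{15}$$

In (13), write $\operatorname{av}_K(g\cdot\psi)=\operatorname{av}_K\big(\mathbb Eg\cdot\psi+g\cdot(\psi-\mathbb E\psi)\big)$. Given $\kappa'>0$, first choose $\ell$ large, and then $\eta'$ small and $L_0$ large. By (14) and (15),

$$|e|_2\le R\big(C|f|_2+\kappa'|G|_2\big). \tag{16}$$

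**Step 2: summation over scales.** Put

$$o_j=\big(\operatorname{av}_{K_j}|\Pi-\operatorname{av}_{K_j}\Pi|^2\big)^{1/2},\qquad H^2=\sum_{j\ge0}R_j^{-2\sigma}o_j^2 .$$

By Poincaré's inequality and (11), $H\le C\|\nabla\Pi\|_W<\infty$.

Apply Step 1 on $K_{j+n}$, and the De Giorgi–Nash estimate to $\Pi-e$. When $a\equiv1$, that estimate holds with exponent $1$ in place of $\alpha$. We obtain

$$o_j\le C2^{-n\alpha}o_{j+n}+C_nR_{j+n}\Big(\operatorname{av}_{K_{j+n}}\big(|f|^2+\kappa'^2G^2\big)\Big)^{1/2}.$$

Multiply by $R_j^{-\sigma}$ and take the $\ell^2$ norm. Since $2-2\sigma-d=-\gamma$, (11) yields

$$H\le C2^{-n(\alpha-\sigma)}H+C_n\big(\|f\|_W+\kappa'\|G\|_W\big).$$

Fix $n$ so large that the first term can be absorbed. Finally, telescoping the means and using $\sigma>0$ gives

$$\|(\Pi-\operatorname{av}_{K_0}\Pi)/r_L\|_W^2\le C\sum_jR_j^{-2\sigma}\Big(\sum_{i\le j}o_i\Big)^2\le CH^2 .$$

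Taking $\kappa'$ to be a small multiple of $\kappa$ proves the lemma. ∎

*Proof of Proposition 6.* Put $F=(1-\rho)z$, $U=\mathcal RF$ and $Z=\partial_tU=\mathcal TF$. Define $g$ and $G$ as in Lemma 8. By (8), $[Z]_W+[G]_W\le C[F]_W$, uniformly in $L$. The reflected field $Z$ is divergence free in $\mathbb R^d$.

Suppose that $bZ-\Delta U+\nabla\Pi=f$, where $b=1$ or $b=\rho$. We test this equation with $ZW$ on each side of $\partial\Omega$. The viscous term gives $\frac12\|\nabla U(1)\|_W^2$, up to an error at most $CL^{-1}[G]_W[Z]_W$. The pressure term equals $-\iint(\Pi-\operatorname{av}_{K_0}\Pi)\,Z\cdot\nabla W$; the finiteness of $H$ justifies this integration by parts at infinity. Hence

$$(\inf b)\,[Z]_W\le[f]_W+CL^{-1}[G]_W+C\,[(\Pi-\operatorname{av}_{K_0}\Pi)/r_L]_W. \tag{17}$$

**Case (A).** Take $b=1$ and $f=\mathbb PF$. Then $\operatorname{div}(\nabla\Pi-g)=0$, so Lemma 8 applies with $a=1$ and zero source. Combining it with (17) and Lemma 7 gives

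$$[\mathcal TF]_W\le\big(k_d(\sigma)^{-1}+C(\kappa+L^{-1})\big)\,k\,[z]_W .$$

For $\kappa$ small and $L$ large, the factor in front of $[z]_W$ is less than $1$. This proves (10) with the weight $W$. Once $L$ is fixed, $W\simeq w$.

**Case (B).** Put $y=z+\mathcal T((\rho-1)z)=z-Z$. Then

$$\rho Z-\Delta U+\nabla\Pi=(1-\rho)y=:f .$$

So the equation of Lemma 8 holds with $a=1/\rho(t)$. If (12) holds for a.e. $t$, then (17) gives

$$(1-k)[Z]_W\le C[y]_W+C(\kappa+L^{-1})\big([Z]_W+[y]_W\big).$$

Fix $\kappa=\kappa(d,k,\sigma)$ small and take $L$ large. Then $[Z]_W\le C[y]_W$, which proves (10).

It remains to verify (12) for the corresponding $\eta'$. Let $R=R_j\ge1/\delta$, and let $B$ be the ball of radius $2\sqrt dR$ centred at $x_0$. Put $\bar\rho=\phi_{\delta R}*\rho_0$. Then

$$\operatorname{av}_{2B}|\rho_0-\bar\rho|\le2\eta,\qquad |\nabla\bar\rho|\le C/(\delta R).$$

By renormalization [6], for $t>0$,

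$$\partial_t(\rho-\bar\rho)^2+\operatorname{div}\big(u(\rho-\bar\rho)^2\big)=-2(\rho-\bar\rho)\,u\cdot\nabla\bar\rho .$$

Test with a cutoff between $B$ and $2B$. Using (9) and the strong convergence $\rho(t)\to\rho_0$, we get $\operatorname{av}_B(\rho(t)-\bar\rho)^2\le C(\eta+(\delta R)^{-1})$. Thus, for $|h|\le1$,

$$\operatorname{av}_{K_j}|a(\cdot+h)-a|\le C\big(\eta+(\delta L)^{-1}\big)^{1/2}.$$

We now fix $\eta=\eta(d,k,\sigma)$ small, and then $L$ large. This gives (12). ∎

**Consequence.** Under the hypotheses of Proposition 6, estimate (8) also holds for solutions of

$$\rho\partial_tv-\Delta v+\nabla\pi=F,\qquad \operatorname{div}v=\operatorname{div}Q,\qquad v|_{\partial\Omega}=0,\qquad v(0)=Q(0)=0, \tag{18}$$

provided its left side is finite. Indeed, let $v^0$ solve the same problem with $\rho=1$. Then $\partial_tv+\mathcal T((\rho-1)\partial_tv)=\partial_tv^0$, so (10) bounds $\partial_tv$. Now apply (8) with source $F+(1-\rho)\partial_tv$.

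## 4. A priori estimates

To avoid compatibility conditions at the boundary, we will create the initial momentum by a force acting for a short time.

Let $\rho_0-1\in C_c^\infty(\overline\Omega)$, with $\rho_0$ as in Proposition 6. Let $f\in C_c^\infty((0,\infty)\times\overline\Omega)$ and $T_1<\infty$. With $D=\partial_t+u\cdot\nabla$, consider

$$D\rho=0,\quad \rho Du-\Delta u+\nabla P=f,\quad \operatorname{div}u=0,\quad u|_{\partial\Omega}=0,\quad (\rho,u)(0)=(\rho_0,0). \tag{19}$$

A solution on $[0,T]$ is *smooth* if $\rho-1,u,\nabla P\in H^m((0,T)\times\Omega)$ for all $m$. By the energy identity, $u=0$ until the force starts to act.

Put $N=d+2$ and $J=(\frac14,1)$. For a time interval $I$, let

$$\|h\|_{q,I}=\sup_{x_0}\Big(\int_I\int_\Omega|h|^qw_{x_0}\Big)^{1/q},$$

with the supremum norm when $q=\infty$. These norms satisfy Hölder's inequality. With $f_\theta=\theta^{3/2}f(\theta t,\sqrt\theta x)$, set

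$$\mathcal F=\|\mathcal Rf\|_{Y_{T_1}}+\sup_{\theta\le T_1}\sum_{i+l\le N}\ \sum_{q\in\{2,\infty\}}\|\partial_t^i\nabla^lf_\theta\|_{q,J}.$$

**Proposition 9.** If $\mathcal F$ is small enough, every smooth solution of (19) on $[0,T]$, $T\le T_1$, satisfies (5) on $(0,T)$ with right side $C\mathcal F$. It also satisfies local $L^{2N}$ bounds for $\nabla^2u$ and $\nabla P$ away from $t=0$, controlled by $\mathcal F$. The constants have the same dependence as in Proposition 6.

*Proof.* For $0\le j\le N-1$, put $u_j=D^ju$, $P_j=D^jP$, $p_j=2N/(j+1)$, and

$$E_j(q,I)=\|(u_j,\nabla u_j,\nabla^2u_j,\partial_tu_j,\nabla P_j)\|_{q,I}.$$

Let $I_*=(\frac12,1)$. Let $\mathcal E(\theta)$ be the quantity $\sum_j\big(E_j(2,I_*)+E_j(p_j,I_*)\big)$, computed for the rescaled solution $u^\theta$. Define

$$M=M(T)=\|u\|_{Y_T}+\sup_{\theta\le T}\mathcal E(\theta).$$

This is continuous in $T$ and vanishes for small $T$. We shall prove, for some $c>0$, that

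$$M\le c\ \Longrightarrow\ M\le C(\mathcal F+M^2). \tag{20}$$

By continuity, (20) gives $M\le2C\mathcal F$ when $\mathcal F$ is small. The proposition then follows from (22) below.

**Embeddings.** Let $\frac12\le|I|\le1$, $2\le q\le s\le\infty$ and $1/q-1/s<2/N$. Then

$$\|v\|_{s,I}\le C\|(v,\nabla v,\nabla^2v,\partial_tv)\|_{q,I}. \tag{21}$$

If $q>N$, the right side also bounds $\|\nabla v\|_{\infty,I}$. To see this, apply the parabolic Sobolev inequality on $I\times K$ for unit cubes $K$. If $n_K$ are the local Sobolev norms, sum using

$$\sum_Kw(K)n_K^s\le\big(\sup_Kn_K\big)^{s-q}\sum_Kw(K)n_K^q .$$

Because of the supremum over $x_0$, the right side of (21) controls $\sup_Kn_K$.

Since $p_0=2N$ and $p_1=N$, it follows that

$$t^{1/2}\|u\|_\infty+t\|\nabla u\|_\infty+t^{3/2}\|Du\|_\infty\le CM. \tag{22}$$

So (9) holds at every scale when $M\le c$. Conditions (A) and (B) are scale invariant, and hence Proposition 6 applies at every scale.

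**The $Y_T$ norm.** Lemma 5, applied to $z=u-\mathcal Rf$, gives

$$u+\mathcal T((\rho-1)u)=\mathcal Rf-\mathcal R\operatorname{div}(\rho u\otimes u).$$

By (10), Lemma 4 and (22),

$$\|u\|_{Y_T}\le C(\mathcal F+M^2). \tag{23}$$

It remains to bound $\mathcal E(\theta)$. We rescale so that $\theta=1$.

**Products.** Assign degree $i$ to $u_i$, and degree $i+1$ to $\nabla u_i$, $\nabla^2u_i$ and $\nabla P_i$. By (21) and the bounds on $\mathcal E(1)$ and $\mathcal E(\frac12)$, a factor of degree $n$ and index $i\le N-1$ has $\|\cdot\|_{q,J}\le CM$ for $2\le q\le2N/n$.

By Hölder's inequality, a product of at least two such factors, of total degree at most $j+1\le N$, therefore satisfies

$$\|\text{product}\|_{q,J}\le CM^2\qquad(2\le q\le p_j). \tag{24}$$

Since $[D,\partial_l]=-\partial_lu\cdot\nabla$, the operator $D$ raises the total degree by one. Applying $D^j$ to (19) gives

$$\rho u_{j+1}-\Delta u_j+\nabla P_j=D^jf+F_j,\qquad \operatorname{div}u_j=g_j,\qquad u_j|_{\partial\Omega}=0. \tag{25}$$

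Here $F_0=g_0=0$, and

$$F_{j+1}=DF_j+[D,\Delta]u_j-[D,\nabla]P_j,\qquad g_{j+1}=Dg_j+\operatorname{tr}(\nabla u\,\nabla u_j).$$

For any vector field $V$ we have the identity

$$D\operatorname{div}V=\operatorname{div}(DV-V\cdot\nabla u). \tag{26}$$

Applied to $V=u_j-Q_j$, it shows inductively that $g_j=\operatorname{div}Q_j$, where

$$Q_0=0,\qquad Q_{j+1}=DQ_j+(u_j-Q_j)\cdot\nabla u .$$

By induction, $F_j$, $g_j$ and $Q_j$ are sums of products of at least two factors, with the following structure.

* The products in $F_j$ have degree $j+1$.
* The products in $g_j$ have degree $j+1$ and contain only factors $\nabla u_i$.
* The products in $Q_j$ have degree $j$. Each has exactly one factor $u_i$, and the others are first gradients. In particular, $Q_j$ vanishes on $\partial\Omega$.

Consequently (24) applies to

$$F_j,\quad \nabla g_j,\quad Q_j,\quad \partial_tQ_j=DQ_j-u\cdot\nabla Q_j,\quad u\cdot\nabla u_j .$$

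Moreover, $D^jf$ is a sum of derivatives of $f$ multiplied by products, possibly empty, of factors $u_i$ of total degree at most $j$. So $\|D^jf\|_{q,J}\le C\mathcal F$ for $2\le q\le p_j$.

**Increasing $j$ with exponent $2$.** Choose $\frac14=t_{-1}<t_0<\dots<t_{N-1}=\frac12$, and let $I_j=(t_j,1)$. Let $\chi(t)$ be smooth, zero for $t\le t_{j-1}$, and equal to $1$ on $I_j$. Then $\chi u_j$ solves (18) with

$$Q=\chi Q_j,\qquad F=\rho\chi'u_j+\chi\big(D^jf+F_j-\rho\,u\cdot\nabla u_j\big).$$

Hence

$$E_j(2,I_j)\le C\big(\|u_j\|_{2,I_{j-1}}+\mathcal F+M^2\big).$$

Start from (23), and use $u_{j+1}=\partial_tu_j+u\cdot\nabla u_j$. By induction, $E_j(2,I_*)\le C(\mathcal F+M^2)$ for all $j\le N-1$.

**Increasing the exponent.** We prove by descending induction on $n$ that

$$E_j(p_n,I_*)\le C(\mathcal F+M^2)\qquad(0\le j\le n). \tag{27}$$

The case $n=N-1$ has just been proved, since $p_{N-1}=2$.

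Assume (27) for $n+1$. Since $1/p_{n+1}-1/p_n=1/(2N)$, (21) bounds $\|u_j\|_{p_n,I_*}$ for $j\le n+1$. For $j\le n$, apply (7) to (25) at each fixed time, with $\lambda=1$, $q=p_n$ and source $u_j-\rho u_{j+1}+D^jf+F_j$. Integrating in time and using $\partial_tu_j=u_{j+1}-u\cdot\nabla u_j$ gives (27) for $n$.

Taking $j=n$ in (27) completes the proof of (20). ∎

## 5. Existence

**Lemma 10.** If $\mathcal F$ is as small as in Proposition 9, then (19) has a smooth solution on $[0,T_1]$.

*Proof.* Constants in this proof may depend on $\rho_0$, $f$ and $T_1$. Extend $(\rho,u)$ by $(\rho_0,0)$ to negative times. All Sobolev norms are space-time norms on $\Omega_T=(-1,T)\times\Omega$.

Since $f$ vanishes near $t=0$, Proposition 9 gives a number $\Lambda$ such that every smooth solution on $[0,T]$, $T\le T_1$, has $\|u\|_{W^{1,\infty}}\le\Lambda$.

For $h>0$, consider the delayed system, with $v(t)=u(t-h)$:

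$$\partial_t\rho+v\cdot\nabla\rho=0,\quad \rho\partial_tu-\Delta u+\nabla P=F:=f-\rho\,v\cdot\nabla v,\quad \operatorname{div}u=0,\quad u|_{\partial\Omega}=0 .$$

This is a succession of linear problems, each advancing the solution by time $h$. The velocity equation reads $\partial_tu+\mathcal T((\rho-1)\partial_tu)=\mathcal TF$. Since $k<1$, it is solvable in $L^2$ by a Neumann series. Backward difference quotients in time and stationary Stokes regularity [9, Ch. IV] show that the solution $(\rho_h,u_h)$ is smooth.

*Uniform bounds.* Suppose that $\|u_h\|_{W^{1,\infty}(\Omega_T)}\le\Lambda+2$. We claim that all $H^m$ norms are bounded, independently of $h$ and $T$. We drop the index $h$.

The transport equation bounds $\|\rho\|_{W^{1,\infty}}$. The usual Moser commutator estimate and Gronwall's lemma then give

$$\|\rho-1\|_{H^m}\le C(1+\|u\|_{H^m}).$$

Let $X=1+\|u\|_{H^m}+\|\nabla u\|_{H^m}$. Moser's inequalities give

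$$\|F\|_{H^m}+\|[\partial_t^m,\rho]\partial_tu\|_2\le CX .$$

The $L^2$ estimate for the equation of $\partial_t^mu$ yields $\|\partial_t^{m+1}u\|_2\le CX$, and hence $\|u\|_{H^{m+1}}\le CX$. Stationary Stokes regularity, applied to each $\partial_t^iu$ with $i\le m$, then gives $\|\nabla^2u\|_{H^m}+\|\nabla P\|_{H^m}\le CX$.

Interpolating $\nabla u$ between $u$ and $\nabla^2u$, we conclude that

$$\|u\|_{H^{m+1}}\le C(1+\|u\|_{H^m}).$$

For $m=0$, this inequality on each $\Omega_t$ and Gronwall's lemma bound $\|u\|_2$. Induction on $m$ proves the claim.

*Continuation.* The claim includes a uniform $C^2$ bound. So there is $\tau_0>0$, independent of $h$ and $T$, with the following property. If $\|u_h\|_{W^{1,\infty}(\Omega_T)}\le\Lambda+1$, then the same norm is at most $\Lambda+2$ up to time $T'=\min(T+\tau_0,T_1)$.

Suppose the first bound holds for all small $h$ in a sequence tending to $0$. A subsequence then converges locally to a smooth solution $(\rho,u)$ of (19) on $[0,T']$. The pair $(\rho_h,u_h)$ solves (19) up to errors $O(h)$ in $L^2$. The energy estimate for the difference therefore gives $\|(\rho_h-\rho,u_h-u)\|_2=O(h)$.

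By interpolation, $u_h\to u$ in $W^{1,\infty}(\Omega_{T'})$. Hence the bound $\Lambda+1$ holds up to $T'$ for small $h$. Starting from $T=0$, we reach $T_1$ in finitely many steps. ∎

*Proof of Theorem 1(i).* **Approximating the density.** Put $\rho_0^n=1+\zeta(x/n)\,\phi_{1/n}*(\rho_0-1)$. Then $|\rho_0^n-1|\le k$. For $\delta'\le\delta$ we have

$$\omega_{\delta'}(\rho_0^n)\le\omega_\delta(\rho_0)+C\delta'.$$

In case (B) we fix $\delta'$ with $C\delta'\le\eta$. In both cases, Proposition 6 then applies uniformly in $n$.

**Approximating the momentum.** Take finite $T_n\uparrow T_0$, and $\tau=\tau_n\to0$ with $\tau<\min(1,T_n)$. Let $\chi\in C_c^\infty(1,2)$ be nonnegative with integral $1$, and put $\chi_\tau=\tau^{-1}\chi(\cdot/\tau)$. Let $g=u_L(\tau)$, extended by zero outside $\Omega$. Define

$$f^n=\chi_\tau(t)\,\zeta(x/R_n)\,\phi_{\sqrt\tau}*g ,$$

with $R_n\ge n$ to be chosen. We show that $\mathcal F\le C\varepsilon$ on $(0,T_n)$.

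Let $w^\tau=(\tau+|x-x_0|^2)^{-\gamma/2}$. The semigroup is bounded on $L^2(w^\tau)$, uniformly in $\tau$ and $x_0$. Averaging the identity $g=S(\tau-s)u_L(s)$ over $s\in(0,\tau)$ gives

$$\|g\|_{w^\tau}\le C\varepsilon\tau^{-\sigma/2}.$$

Only scales $\tau<\theta<8\tau$ contribute to the derivative terms in $\mathcal F$. By Young's inequality, these terms are at most $C\varepsilon$.

Next, $\phi_{\sqrt\tau}*g-g=\operatorname{div}\Gamma$, where

$$\Gamma(x)=-\int\!\!\int_0^1\phi_{\sqrt\tau}(y)\,y\otimes g(x-sy)\,ds\,dy,\qquad \|\Gamma\|_{w^\tau}\le C\varepsilon\tau^{(1-\sigma)/2}.$$

We split $\mathcal Rf^n$ into three terms.

* The term $\mathcal R(\chi_\tau g)(t)=\int_0^t\chi_\tau(s)\,u_L(t-s+\tau)\,ds$ is an average of delayed, truncated copies of $u_L$. Its $Y_{T_n}$ norm is at most $\varepsilon$.
* The term $\mathcal R\operatorname{div}(\chi_\tau\Gamma)$ has norm at most $C\|\sqrt t\,\chi_\tau\Gamma\|_{Y_{T_n}}\le C\varepsilon$, by Lemma 4.
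* The term coming from $(\zeta(\cdot/R_n)-1)\,\phi_{\sqrt\tau}*g$ tends to $0$ in $L^\infty_tL^p$ as $R_n\to\infty$, since $g\in L^p$. By (4), its $Y_{T_n}$ norm is at most $\varepsilon$ for $R_n$ large.

Thus $\mathcal F\le C\varepsilon$. Moreover, for fixed $t>0$, $\varphi\in\mathcal D$ and large $n$,

$$\int_0^t\langle f^n,\varphi\rangle\,ds=\langle u_L(\tau),\varphi\rangle-\langle\Gamma,\nabla\varphi\rangle\longrightarrow\langle m_0,\varphi\rangle. \tag{28}$$

**Passing to the limit.** For small $\varepsilon_0$, Lemma 10 and Proposition 9 give solutions $(\rho^n,u^n)$ on $[0,T_n]$ that satisfy (5) uniformly. Along a subsequence, $u^n\to u$ locally uniformly in $(0,T_0)\times\overline\Omega$.

For $\psi\in C_c^\infty(\overline\Omega)$ and $i=1,2$, the transport equation gives

$$|\langle\rho^n(t)^i-\rho^n(s)^i,\psi\rangle|\le C_\psi|\sqrt t-\sqrt s|. \tag{29}$$

So we may assume that $\rho^n(t)\rightharpoonup\rho(t)$ weakly-$*$ for each $t$.

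By (5) and (6), the contributions of small times to (W2) tend to zero uniformly in $n$. Together with (28), this allows us to pass to the limit in both equations. The bounds pass to the limit by lower semicontinuity.

Finally, (29) gives $\rho(t)\rightharpoonup\rho_0$ as $t\to0$. It also gives $\limsup_{t\to0}\int\rho(t)^2\psi\le\int\rho_0^2\psi$ for $\psi\ge0$. Hence $\rho(t)\to\rho_0$ in $L^2_{loc}$. ∎

## 6. Uniqueness

We prove Theorem 1(ii). We take $\varepsilon_1\le\frac14$ small, and then decrease $\varepsilon_0$ so that $C_0\varepsilon_0\le\varepsilon_1$.

Let $t_0\ge0$ be maximal such that the two solutions agree on $(0,t_0)$, and suppose that $t_0<T$. On $(0,t_0)$, replace $(v_1,v_2)$ by $(u,0)$. Choose $T'\in(t_0,T)$ close to $t_0$, so that $\varepsilon_2=\|v_2\|_{L^q(0,T';L^m)}$ is as small as we wish. Rescale so that $T'=1$. Then $\tilde u$ satisfies (9) at all scales $\theta\le1$, and Proposition 6 applies to $\tilde\rho$.

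Put $z=\tilde u-u$ and $\varrho=\tilde\rho-\rho$. Extend $u$, $z$ and $\varrho$ by zero to $\mathbb R^d$. With $D=\partial_t+u\cdot\nabla$, understood in divergence form,

$$D\varrho=-\operatorname{div}(\tilde\rho z).$$

**A potential for the density difference.** Let $X_{t,s}$ be the flow of $u$ from time $s$ to time $t$. It preserves measure. By (5), for $0<s\le t\le1$,

$$|X_{t,s}(x)-x|\le1,\qquad \operatorname{Lip}X_{t,s}\le(t/s)^{1/4}.$$

Let $X_*V=(dX\,V)\circ X^{-1}$ denote the push-forward of a vector field, and define

$$\xi(t)=-\int_0^t(X_{t,s})_*(\tilde\rho z)(s)\,ds .$$

Then $D\xi=\xi\cdot\nabla u-\tilde\rho z$ for $t>0$, and

$$\|\xi(t)\|_w\le C\int_0^t(t/s)^{1/4}\|z(s)\|_w\,ds .$$

Hardy's inequality, applied at each scale, and the Cauchy–Schwarz inequality give

$$\|\xi/t\|_{Y_1}\le C\|z\|_{Y_1},\qquad \|\xi(t)\|_w=o(\sqrt t)\quad(t\to0). \tag{30}$$

We claim that $\varrho=\operatorname{div}\xi$. For $\psi\in C_c^\infty(\mathbb R^d)$, test the equation for $\varrho$ on $(s_0,t)$ with the Lipschitz function $\psi\circ X_{t,s}$:

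$$\langle\varrho(t),\psi\rangle=\langle\varrho(s_0),\psi\circ X_{t,s_0}\rangle+\int_{s_0}^t\langle\tilde\rho z,\nabla(\psi\circ X_{t,s})\rangle\,ds .$$

We have $\varrho(s_0)=-\operatorname{div}\int_0^{s_0}(\tilde\rho\tilde u-\rho u)\,ds$, and this integral is $O(s_0^{1/2})$ in $L^2(w)$. So the first term on the right is $O(s_0^{1/4})$. Letting $s_0\to0$ proves the claim.

**A conservative equation for the velocity difference.** Put $b=\xi\cdot\nabla u$, so that $\operatorname{div}(\xi\otimes u)=\varrho u+b$. Apply (26) to $V=\xi u^i$, for each component $u^i$ of $u$. This is legitimate in distributions, because $u$ is locally Lipschitz for $t>0$ and $V,\operatorname{div}V\in L^2_{loc}$. We obtain

$$\partial_t(\varrho u+b)+\operatorname{div}\big(u\otimes(\varrho u+b)\big)=\operatorname{div}\big(\xi\otimes Du-\tilde\rho z\otimes u\big). \tag{31}$$

We may test (31) with $\varphi\in\mathcal D$, extended by zero, and integrate from $t=0$. Indeed, each tensor in (31) belongs to $t^{-1/2}Y_1\subset L^1_tL^2(w)$. Also, by (30),

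$$\langle\varrho u+b,\varphi\rangle=-\langle\xi\otimes u,\nabla\varphi\rangle\to0\qquad(t\to0).$$

Tested against $\mathcal D$, the difference of the two momentum equations reads

$$\partial_t(\tilde\rho z+\varrho u)+\operatorname{div}\big(\tilde\rho\tilde u\otimes z+\tilde\rho z\otimes u+\varrho\,u\otimes u\big)-\Delta z=0 .$$

Subtracting (31) gives, in the same sense and with zero initial value,

$$\partial_t(\tilde\rho z-b)-\Delta z=-\operatorname{div}F,\qquad F=\tilde\rho\tilde u\otimes z-u\otimes b+\xi\otimes Du .$$

By Lemma 5,

$$z+\mathcal T((\tilde\rho-1)z)=\mathcal Tb-\mathcal R\operatorname{div}F .$$

By (5),

$$|b|\le\varepsilon_1|\xi|/t,\qquad \sqrt t\,|F-\tilde\rho v_2\otimes z|\le C\varepsilon_1\big(|z|+|\xi|/t\big).$$

Proposition 6, Lemma 4 and (30) now give

$$\|z\|_{Y_1}\le(C\varepsilon_1+C_m\varepsilon_2)\|z\|_{Y_1},$$

where $C$ does not depend on $m$. Fix $\varepsilon_1$ with $C\varepsilon_1\le\frac12$, and take $\varepsilon_2$ with $C_m\varepsilon_2<\frac12$. Then $z=0$, so $\xi=0$ and $\varrho=0$. This contradicts the maximality of $t_0$. ∎

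## 7. Proofs of the corollaries

*Proof of Corollary 2.* Either hypothesis on $\rho_0$ gives (A) or (B) for small $\sigma$. Fix such a $\sigma$, and $p\in(d,d/(1-\sigma))$.

(a) The global statement follows from (3) and (4). If $u_0\in L^d$, then $t^{\frac12-\frac d{2p}}\|u_L(t)\|_p\to0$ as $t\to0$, because $L^d\cap L^p$ is dense in $L^d$. By (4), $\|u_L\|_{Y_T}\to0$ as $T\to0$.

(b) By Besov embedding we may assume $d/2<\nu<d$. Recall that $B\subset L^{d,\infty}$. Put $E=\|u_0\|_B$, and let $\|u_0^h\|_B\le e\le E$ with $e>0$.

Let $v_s$ be the mollification of $u_0^d$ at scale $s$, with a kernel supported in $\{y_d<0\}$. On $\Omega$, it depends only on $u_0|_\Omega$. Since $\partial_du_0^d=-\operatorname{div}_hu_0^h$, we have on $\Omega$

$$\|u_0^d-v_s\|_\nu\le CEs^{\frac d\nu-1},\quad \|v_s\|_{L^{d,\infty}}\le CE,\quad \|\nabla v_s\|_\infty\le\frac{CE}{s^2},\quad \|\partial_dv_s\|_\infty\le\frac{Ce}{s^2}.$$

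If $|v_s(x)|=\lambda/s$ at some point, then $|v_s|\ge\lambda/(2s)$ on a box of volume $c(\lambda s)^d/(E^{d-1}e)$. The weak $L^d$ bound forces $\lambda^{2d}\le CE^{2d-1}e$. Thus

$$\|v_s\|_\infty\le\Lambda/s,\qquad \Lambda=CE(e/E)^{1/(2d)}.$$

Chebyshev's inequality gives $|\{|u_0^d|>2\Lambda/s\}|\le C(E/\Lambda)^\nu s^d$ for all $s>0$. Together with $\|u_0^h\|_{L^{d,\infty}}\le Ce$, this yields

$$\|u_0\|_{L^{d,\infty}}\le Ce^\vartheta E^{1-\vartheta},\qquad \vartheta=\frac{d-\nu}{2d^2}.$$

Let $e$ decrease to $\|u_0^h\|_B$ and apply (a). ∎

*Proof of Corollary 3.* (a) For small $c_0$, condition (2) implies (A) with $\sigma=\frac12$. It also implies the smallness condition of Corollary 2(b), because $x^{1-\vartheta}\exp(-\vartheta c_1x^{2r})$ is bounded on $[0,\infty)$.

A solution in the critical class of [5] has bounded density and satisfies

$$u\in L^\infty_t\dot B^{-1+d/\nu}_{\nu,r},\qquad \partial_tu,\nabla^2u,\nabla P\in L^r_tL^\nu,\qquad \nabla u\in L^{2r}_tL^{dr/(2r-1)}.$$

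We check the hypotheses of Theorem 1(ii).

* By Sobolev's inequality, $u\in L^{2r}_tL^{dr/(r-1)}$. So we may take $v_1=0$ and $v_2=u$.
* For $d\ge3$ we have $u\in L^\infty_tL^{d,\infty}$. For $d=2$, the condition $\nu>1$ means $r<2$, so $u\in L^\infty_tL^2$. In either case $\|u\|_{Y_\infty}<\infty$, since $\gamma>d-2$.
* The DiPerna–Lions theory [6] gives the bounds on the density and its strong continuity at $t=0$. So (W1) holds.
* Since $\mathcal D\subset L^{\nu'}$, testing the equation gives (W2).

Hence every such solution equals the one from Theorem 1.

(b) For $d=2$, condition (A) holds for every $k<1$ once $\sigma$ is small. A finite-energy solution lies in $L^\infty_tL^2\subset Y_T$, and in $L^4_{t,x}$ by Ladyzhenskaya's inequality. By [6], its density is continuous in time with values in $L^1_{loc}$. Its projected momentum is weakly continuous in $L^2$.

Suppose two such solutions agree up to a time $t_0\ge0$. At that time they have the same density and the same projected momentum in $L^2$. By the proof of Corollary 2(a), Theorem 1 applies to these data on a short interval after $t_0$. Both solutions coincide there with the solution it provides. Therefore they agree for all time. ∎

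## References

1. H. Abidi, G. Gui, P. Zhang, *Global refined Fujita–Kato solution of 3-D inhomogeneous incompressible Navier–Stokes equations with large density*, arXiv:2410.09386.
2. M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).
3. R. Danchin, I. Vasilyev, *Density-dependent incompressible Navier–Stokes equations in critical tent spaces*, arXiv:2305.09027.
4. R. Danchin, S. Wang, *Global unique solutions for the inhomogeneous Navier–Stokes equations with only bounded density, in critical regularity spaces*, Comm. Math. Phys. 399 (2023).
5. R. Danchin, P. Zhang, *Inhomogeneous Navier–Stokes equations in the half-space, with only bounded density*, J. Funct. Anal. 267 (2014); arXiv:1304.3235.
6. R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
7. R. Farwig, H. Sohr, *Weighted $L^q$-theory for the Stokes resolvent in exterior domains*, J. Math. Soc. Japan 49 (1997).
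8. A. Fröhlich, *The Stokes operator in weighted $L^q$-spaces I: weighted estimates for the Stokes resolvent problem in a half-space*, J. Math. Fluid Mech. 5 (2003).
9. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
10. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
11. T. Hao, F. Shao, D. Wei, Z. Zhang, *Global well-posedness of inhomogeneous Navier–Stokes equations with bounded density*, arXiv:2406.19907.
12. T. Hao, F. Shao, D. Wei, P. Zhang, Z. Zhang, *Global well-posedness and self-similar solution of the inhomogeneous Navier–Stokes system*, arXiv:2412.00390.
13. R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang, *Solutions of the 3D inhomogeneous incompressible Navier–Stokes system with initial velocity in $VMO^{-1}$*, arXiv:2606.20207.
14. J. Huang, M. Paicu, P. Zhang, *Global well-posedness of incompressible inhomogeneous fluid systems with bounded density or non-Lipschitz velocity*, Arch. Ration. Mech. Anal. 209 (2013).
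15. T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984).
16. H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).
17. A. Koshelev, *Regularity Problem for Quasilinear Elliptic and Parabolic Systems*, Lecture Notes in Math. 1614, Springer, 1995.
18. N. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).
19. M. Paicu, P. Zhang, Z. Zhang, *Global unique solvability of inhomogeneous Navier–Stokes equations with bounded density*, Comm. Partial Differential Equations 38 (2013).
20. S. Ukai, *A solution formula for the Stokes equation in $\mathbb R^n_+$*, Comm. Pure Appl. Math. 40 (1987).
21. H. Wang, *Global existence and uniqueness of Lions' weak solutions for the 2D inhomogeneous Navier–Stokes equations in bounded domains*, arXiv:2610.41637.
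22. P. Zhang, *Global Fujita–Kato solution of 3-D inhomogeneous incompressible Navier–Stokes system*, Adv. Math. 363 (2020).
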